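\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{\mathcal{R}m}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Canonical generalised Levi-Civita connections and their curvature on arbitrary Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Abstract}
We construct a canonical generalised Levi-Civita connection for any semi-Riemannian generalised metric and divergence operator on an arbitrary Courant algebroid, and we express its full generalised Riemann tensor in classical data. This extends the master formulas of Cort\'es, Mackevicius, Mohaupt and Schiller beyond exact Courant algebroids. The connection is smooth along each leaf and on the regular set. For Riemannian generalised metrics its curvature is locally bounded near the singular set, where no natural connection is continuous in general. We then classify the classes of generalised metrics which admit a natural Levi-Civita connection at all. Unless the connection is unique for rank reasons, being semi-Riemannian is the weakest open condition with this property, and there are exactly two exceptional families of degenerate metrics. Finally, in the exact case we prove a uniqueness theorem for the canonical connection and a no-go theorem for T-duality.

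\textit{MSc classification}: 53D18 (Generalized geometries \`a la Hitchin); 58A32 (Natural bundles).

\textit{Key words:} Courant algebroids, generalised metrics, generalised curvature, natural connections, T-duality.

\section{Introduction}
Let $(E,\pi,\ip{\cdot,\cdot},[\cdot,\cdot])$ be a Courant algebroid over $M$ with a generalised metric $\G$ and a divergence operator $\dv$. In general there are many generalised Levi-Civita (LC) connections for these data, and the generalised Riemann tensor depends on the choice. For exact $E$, Cort\'es, Mackevicius, Mohaupt and Schiller \cite{CMMS} single out one connection and compute its Riemann tensor. In this article we remove every hypothesis on the Courant algebroid and determine which hypothesis on $\G$ is needed.

By a generalised metric we mean any orthogonal decomposition $E=E_+\oplus E_-$, and we put $\G=\ip{\cdot,\cdot}|_{E_+}-\ip{\cdot,\cdot}|_{E_-}$. We assume throughout that $r_\pm=\mathrm{rk}\,E_\pm\ge2$; on a summand of rank one the divergence cannot be prescribed. The space $K_p=(\ker\pi_p)^\perp$ is isotropic, of dimension $d=\mathrm{rk}\,\pi_p$. We call $\G$ \emph{semi-Riemannian} if it is nondegenerate on every $K_p$. For exact $E$ this is the hypothesis of \cite{CMMS}. It holds automatically if $\G$ is \emph{Riemannian}, that is, positive definite.

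The distribution $\pi(E)$ integrates to a singular foliation, and $E$ restricts to a transitive Courant algebroid on each leaf. A \emph{leafwise} generalised connection is a generalised connection on each of these, such that the family is smooth over the open dense set $M_{\mathrm{reg}}$ where $d$ is locally constant. For regular $E$ this is the usual notion.

A semi-Riemannian pair $(\G,\dv)$ induces the following data on each leaf:
\begin{enumerate}
\item a metric $g$, a three-form $H$ and a dilaton $e$, with $\ip{e,\cdot}=\dv^g\circ\pi-\dv$;
\item a bundle $\g$ of quadratic Lie algebras with Cartan form $\gamma$ and a vector bundle splitting $\g=\g_+\oplus\g_-$, a field strength $F$, and a one-form $P$ which measures the variation of the splitting.
\end{enumerate}
They define an ordinary connection $\nabla$ with curvature $R$, a three-form $\Phi$ and tensors $S_\pm$, given explicitly in Proposition~\ref{data:prop}. Our first result summarises Theorems~\ref{can:thm}, \ref{curv:thm} and~\ref{bounded:thm}.

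\begin{theorem}\label{main:thm}
On an arbitrary Courant algebroid, a semi-Riemannian generalised metric $\G$ and a divergence operator $\dv$ determine a canonical leafwise LC connection $D=D^{\G,\dv}$ with divergence $\dv$. Let $a,b,v,w\in E_\pm$ and $\bar b\in E_\mp$, and write $S=S_\pm$ and
\[
\Psi(a,b)=\tfrac23\Phi(a,b)_\pm+S_ab-S_ba,\qquad \Xi(a,b)=S_ab+S_ba .
\]
The pure-type component of the generalised Riemann tensor is
\begin{equation}\label{pure:eq}
\begin{split}
2\Rm^D(a,b,v,w)={}&\mathfrak b\big(R+R^t+\Phi^{(2)}-\tfrac32\Psi^{(2)}\big)(a,b,v,w)\\
&+[\nabla_vS](w,b,a)-[\nabla_wS](v,b,a)\\
&+[\nabla_bS](a,v,w)-[\nabla_aS](b,v,w)\\
&+\tfrac12\Xi^{(2)}(a,w,b,v)-\tfrac12\Xi^{(2)}(a,v,b,w),
\end{split}
\end{equation}
and the mixed-type component is
\begin{equation}\label{mixed:eq}
\begin{split}
2\Rm^D(a,\bar b,v,w)={}&R(v,w,a,\bar b)-[\nabla_a\Phi](\bar b,v,w)+\ip{\Phi(a,\bar b)_\mp,\Phi(v,w)}\\
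&+\big[(\nabla_{\bar b}+\Phi_{\bar b})(\tfrac13\Phi_\pm+S)\big](a,v,w).
\end{split}
\end{equation}
Here $\mathfrak b$ is the projection onto algebraic curvature tensors; for the other notation see Section~\ref{curv:sec}. If $\G$ is Riemannian, then $\Rm^D$ and all its covariant derivatives are locally bounded on $M$.
\end{theorem}

For exact $E$ these are the formulas of \cite[Theorem 1.1]{CMMS}, see Remark~\ref{exact:rem}. One would like to delete the two remaining qualifications, ``leafwise'' and ``semi-Riemannian''. The first cannot be deleted, whatever construction is used. Theorem~\ref{disc:thm} gives a Riemannian example over $\R^3$ with no continuous LC connection of the given divergence that is invariant under local automorphisms.

For the second we obtain a complete classification. The \emph{type} of $(E,\G)$ at $p$ is the isomorphism class of the linear data $(E_{+,p},E_{-,p},\ip{\cdot,\cdot},K_p)$. A \emph{natural connection} for a set $\mathcal T$ of types assigns a leafwise LC connection with divergence $\dv$ to every triple $(E,\G,\dv)$ whose types lie in $\mathcal T$. The only requirement is that isomorphisms between restrictions of triples to open sets preserve the assigned connections. We call a type \emph{exceptional} if it is not semi-Riemannian and
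\begin{enumerate}
\item[(I)] $r_+=r_-=d+1$ and $\pi(E_+)=\pi(E_-)$, or
\item[(II)] $r_\pm=2$ and $\pi(E_\pm)=\pi(E)$ for one of the two signs.
\end{enumerate}
If $r_+=r_-=2$, there is only one LC connection with given divergence. In all other cases we have the following.

\begin{theorem}\label{range:thm}
Let $\mathcal T$ be a set of types with fixed signatures of $E_\pm$, where $(r_+,r_-)\neq(2,2)$. Let $\mathcal T_d$ be the subset of types of anchor rank $d$. Then $\mathcal T$ admits a natural connection if and only if each $\mathcal T_d$ consists entirely of semi-Riemannian types or entirely of exceptional types.
\end{theorem}

Exceptional types are limits of semi-Riemannian ones, so the hypothesis of Theorem~\ref{main:thm} is the weakest possible open condition. The curvature formulas also cover the exceptional types, with an auxiliary $\nabla$. In the exact case we show further that $D^{\G,\dv}$ is the \emph{only} natural connection which is scale invariant and depends smoothly on parameters (Theorem~\ref{unique:thm}).

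Besides \cite{CMMS}, the closest earlier work concerns transitive Courant algebroids with \emph{admissible} metrics, for which $\pi$ maps one of $E_\pm$ isomorphically onto $TM$. In our notation this means that $\g_+$ or $\g_-$ is zero, so that $P=0$. For these, Garcia-Fernandez \cite{GF14}, see also \cite{GFRT}, obtained a canonical LC connection by removing the torsion from Gualtieri's Bismut connection \cite{Gu}. Our construction is an extension of that idea. Cavalcanti, Pedregal and Rubio \cite{CPR} computed the mixed-type curvature in the admissible case and remarked that their analysis can be done leaf by leaf. The affine space of all LC connections is described in \cite{GF19}. The simplest of our obstructions comes from isometries of the kind found by Blair, Oling and Park \cite{BOP} for non-Riemannian backgrounds of double field theory.

Section~\ref{LC:sec} constructs the connection and Section~\ref{curv:sec} computes its curvature. Section~\ref{sing:sec} treats singular points of the anchor, and Section~\ref{range:sec} proves Theorem~\ref{range:thm}. Section~\ref{phys:sec} contains the uniqueness theorem and the consequences for T-duality.

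\section{The canonical generalised connection}\label{LC:sec}
We use the Dorfman bracket and identify $E^*$ with $E$ by $\ip{\cdot,\cdot}$. Generalised connections preserve the scalar product. The torsion of $D$ is the three-form
\[
T^D(u,v,w)=\ip{D_uv-D_vu-[u,v],w}+\ip{D_wu,v},
\]
and its divergence is $\dv^Du=\tr Du$. An LC connection is torsion-free and preserves $E_\pm$.

Let $V$ be a pseudo-Euclidean space of dimension $r\ge2$. For $A\in V\otimes\Lambda^2V$ we define $A_ab$ by $\ip{A_ab,c}=A(a,b,c)$. We write $\partial A$ for the cyclic sum and put $(\tr A)(b)=\tr(a\mapsto A_ab)$. The tensor
\[
\chi^x(a,b,c)=\ip{a,b}\ip{x,c}-\ip{a,c}\ip{x,b},\qquad x\in V,
\]
satisfies $\partial\chi^x=0$ and $\tr\chi^x=(1-r)x$. Hence
\[
A=\tfrac13\partial A-\tfrac1{r-1}\chi^{\tr A}+A_\circ,\qquad A_\circ\in\Sigma_0(V):=\ker\partial\cap\ker\tr .
\]
Note that $\Sigma_0(V)=0$ for $r=2$. For a trilinear form $A$ on $E$, we denote its restriction to $E_\pm$ by $A_\pm$.

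Let $\nabla$ be an ordinary metric connection on $E$ preserving $E_\pm$. We regard it as the generalised connection $\nabla_u=\nabla_{\pi u}$ and put $\Phi=-T^\nabla$ and $\ip{e,\cdot}=\dv^\nabla-\dv$. Thus
\begin{equation}\label{bracket:eq}
\ip{[u,v],w}=\ip{\nabla_uv-\nabla_vu,w}+\ip{\nabla_wu,v}+\Phi(u,v,w).
\end{equation}
The connection $D=\nabla+\Omega$ has torsion $\partial\Omega-\Phi$ and divergence $\dv^\nabla+\tr\Omega$. This gives the following known description, compare \cite{GF19}.

\begin{lemma}\label{all:lem}
$D=\nabla+\Omega$ is an LC connection with divergence $\dv$ if and only if
\[
\Omega(\cdot,\bar a,b)=0,\qquad\Omega(\bar a,b,c)=\Phi(\bar a,b,c),\qquad\Omega_\pm=\tfrac13\Phi_\pm+S_\pm
\]
for all $b,c\in E_\pm$ and $\bar a\in E_\mp$, where $S_\pm-\frac1{r_\pm-1}\chi^{e_\pm}$ is a section of $\Sigma_0(E_\pm)$.
\end{lemma}

A \emph{swap} is a pair of bundle maps $\sigma:E_\pm\to E_\mp$ with $\pi\circ\sigma=\pi$. Given a swap,
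\[
\Theta^D_\pm(a,b,c)=\ip{D_{a-\sigma a}b,c},\qquad a,b,c\in\Gamma(E_\pm),
\]
is a tensor which does not involve $\nabla$. We write $\Phi^\sigma_\pm(a,b,c)=\Phi(\sigma a,b,c)$.

\begin{proposition}\label{swap:prop}
For every swap there is a unique LC connection with divergence $\dv$ such that $(\Theta^D_\pm)_\circ=0$. It is given by
\begin{equation}\label{S:eq}
S_\pm=\tfrac1{r_\pm-1}\chi^{e_\pm}+(\Phi^\sigma_\pm)_\circ .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{all:lem} we have $\Theta^D_\pm=\frac13\Phi_\pm+S_\pm-\Phi^\sigma_\pm$. So the condition fixes the free part $(S_\pm)_\circ$.
\end{proof}

In a local trivialisation of $(E,\ip{\cdot,\cdot},\G)$ we may take $\nabla$ to be trivial. For constant sections put $C(u,v,w)=\ip{[u,v],w}$, $\ip{\delta,u}=\dv\,u$ and $\omega(u,v,w)=\ip{D_uv,w}$. The mixed-type coefficients of $D$ are then components of $C$, and
\begin{equation}\label{frame:eq}
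\omega_\pm=\tfrac13C_\pm-\tfrac1{r_\pm-1}\chi^{\delta_\pm}+(C^\sigma_\pm)_\circ .
\end{equation}

Now let $\G$ be semi-Riemannian, and let $K_\pm$ be the projection of $K$ to $E_\pm$. Since $K$ is isotropic,
\[
\ip{k_+,l_+}=-\ip{k_-,l_-}=\tfrac12\G(k,l),\qquad k,l\in K.
\]
So $K\to K_\pm$ is an isomorphism onto a nondegenerate subspace, and we have an orthogonal decomposition
\[
E_\pm=K_\pm\oplus\g_\pm,\qquad\g_\pm:=E_\pm\cap\ker\pi .
\]
As $\pi(K)=0$, the formulas $\sigma k_\pm=-k_\mp$ and $\sigma|_{\g_\pm}=0$ define a swap at each point. We call it the \emph{canonical swap}.

\begin{theorem}\label{can:thm}
For a semi-Riemannian pair $(\G,\dv)$ on any Courant algebroid there is a unique leafwise LC connection $D^{\G,\dv}$ with divergence $\dv$ such that $(\Theta_\pm)_\circ=0$ for the canonical swap. It is natural.
\end{theorem}
\begin{proof}
Over a leaf, and over each component of $M_{\mathrm{reg}}$, the spaces $K_p$ form a smooth subbundle. Hence $\sigma$ is smooth there, and Proposition~\ref{swap:prop} applies. The resulting connections agree because \eqref{frame:eq} is a pointwise formula. No choice was made, so the connection is natural.
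\end{proof}

We next describe this connection on a leaf $L$. The anchor maps $K_\pm$ isomorphically onto $TL$. Denote by $X_\pm\in K_\pm$ the lifts of $X\in TL$. Then $\sigma X_\pm=X_\mp$, and $g(X,Y)=\pm\ip{X_\pm,Y_\pm}$ is a semi-Riemannian metric. The map $X\mapsto\hat X=\frac12(X_++X_-)$ is an isotropic splitting orthogonal to $\g=\g_+\oplus\g_-$, and $E=\widehat{TL}\oplus K\oplus\g$. For $r,s,t\in\Gamma(\g)$ put
\begin{align*}
H(X,Y,Z)&=2\ip{[\hat X,\hat Y],\hat Z},&F(X,Y)&=[\hat X,\hat Y]_\g,\\
\gamma(r,s,t)&=\ip{[r,s],t},&\nabla^\g_Xr&=[\hat X,r]_\g .
\end{align*}
By the structure theory of transitive Courant algebroids \cite{CSX}, $H$ and $F$ are differential forms and $\gamma$ makes $\g$ a bundle of quadratic Lie algebras. Moreover, $\nabla^\g$ is a metric connection which preserves $\gamma$ and has curvature $\mathrm{ad}\,F$.

Write $\nabla^\g=\nabla+P$, where $\nabla$ preserves $\g_\pm$ and $P_X$ interchanges them. Extend $\nabla$ to $E$ by the Levi-Civita connection of $g$ on $K_\pm\cong TL$. We put $R(a,b,v,w)=\ip{R^\nabla(\pi v,\pi w)b,a}$ and use the same convention for the Riemann tensor $\mathrm{Rm}$ of $g$. Elements of $E$ are inserted into $TL$-slots through $\pi$, and into $\g$-slots through the orthogonal projection.

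\begin{proposition}\label{data:prop}
For this connection $\dv^\nabla=\dv^g\circ\pi$. For $u,v,w\in E$ and $a,b,c\in E_\pm$,
\begin{align*}
\Phi(u,v,w)&=\tfrac12H(u,v,w)+\sum_{\mathrm{cycl}}\big(\ip{F(u,v),w}+\ip{P_uv,w}\big)+\gamma(u,v,w),\\
R(a,b,v,w)&=\pm\mathrm{Rm}(a,b,v,w)+\gamma(F(v,w),b,a)-\ip{[P_v,P_w]b,a}.
\end{align*}
The canonical connection has $S_\pm=\kappa_\pm+\frac1{r_\pm-1}\chi^{e_\pm}$, where
\[
\kappa_\pm(a,b,c)=\tfrac13\big(\ip{F(a,b),c}+\ip{F(c,a),b}-2\ip{F(b,c),a}\big).
\]
\end{proposition}
\begin{proof}
The anchor intertwines $\nabla$ with the Levi-Civita connection of $g$. This gives the divergence. It also gives $\pi([u,v]-\nabla_uv+\nabla_vu)=0$, so $\Phi(\cdot,\cdot,K)=0$ by \eqref{bracket:eq}. The connection $\nabla$ preserves $\g$ and the isotropic bundle $\widehat{TL}\subset\g^\perp$. Therefore \eqref{bracket:eq} yields
\begin{align*}
\Phi(\hat X,\hat Y,\hat Z)&=\tfrac12H(X,Y,Z),&\Phi(\hat X,\hat Y,r)&=\ip{F(X,Y),r},\\
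\Phi(\hat X,r,s)&=\ip{P_Xr,s},&\Phi(r,s,t)&=\gamma(r,s,t).
\end{align*}
The formula for $R$ follows from the block-diagonal part of $R^{\nabla+P}=\mathrm{ad}\,F$. Finally,
\[
\Phi^\sigma_\pm(a,b,c)=\tfrac12H(a,b,c)+\ip{F(a,b),c}+\ip{F(c,a),b}.
\]
This tensor is trace-free because $K_\pm\perp\g_\pm$. Subtracting $\frac13\partial\Phi^\sigma_\pm$ leaves $\kappa_\pm$, and \eqref{S:eq} gives the claim.
\end{proof}

For exact $E$ we have $\g=0$ and $S_\pm=\chi^{e_\pm}/(d-1)$, which is the connection of \cite{CMMS}.

\section{Curvature computations}\label{curv:sec}
For an expression $N(v,w,b,a)$ put
\[
\mathfrak SN=N(v,w,b,a)-N(w,v,b,a)+N(b,a,v,w)-N(a,b,v,w).
\]
With the conventions of \cite{CMMS}, the generalised Riemann tensor of an LC connection is
\[
2\Rm^D(a,b,v,w)=\mathfrak S\ip{D^2_{v,w}b,a}-\tr_E\big(\ip{Dv,w}\ip{Db,a}\big).
\]
It is a section of $\mathrm{Sym}^2\Lambda^2E$ and satisfies the first Bianchi identity \cite{HZ2,JV}. So it is fixed by the projection
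\[
(\mathfrak bN)(a,b,v,w)=\tfrac13\big(2N(a,b,v,w)-N(a,v,w,b)-N(a,w,b,v)\big)
\]
of $\mathrm{Sym}^2\Lambda^2E$, whose kernel is $\Lambda^4E$.

We write $R^t(a,b,v,w)=R(v,w,a,b)$. For an $E$-valued bilinear map $A$ we put $A^{(2)}(a,b,v,w)=\ip{A(a,b),A(v,w)}$. The vector $\Phi(u,v)\in E$ is dual to $\Phi(u,v,\cdot)$. For $\bar b\in E_\mp$, the endomorphism $\Phi_{\bar b}=\Phi(\bar b,\cdot)_\pm\in\mathfrak{so}(E_\pm)$ acts on tensors as a derivation.

\begin{theorem}\label{curv:thm}
Formulas \eqref{pure:eq} and \eqref{mixed:eq} hold for every generalised metric and all $\nabla$ and $D$ as in Lemma~\ref{all:lem}, and they determine $\Rm^D$. In particular, they hold for $D^{\G,\dv}$ with the data of Proposition~\ref{data:prop}.
\end{theorem}
\begin{proof}
We compute at a point, using sections whose $\nabla$-derivatives vanish there. Define $\Omega^*$ by $\ip{\Omega^*(v,w),u}=\Omega(u,v,w)$. Expanding $D=\nabla+\Omega$ gives, for arbitrary arguments,
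\begin{equation}\label{master:eq}
\begin{split}
2\Rm^D(a,b,v,w)={}&(R+R^t)(a,b,v,w)-\ip{\Omega^*(v,w),\Omega^*(b,a)}\\
&+\mathfrak S\big\{[\nabla_v\Omega](w,b,a)-\ip{\Omega_wb,\Omega_va}-\Omega(\Omega_vw,b,a)\big\}.
\end{split}
\end{equation}
If both pairs $(a,b)$ and $(v,w)$ lie in $E_+\times E_-$, every term vanishes. By the Bianchi identity the component in $\Lambda^2E_+\otimes\Lambda^2E_-$ then vanishes too. This leaves the two components in the statement.

\emph{Pure type.} Let $a,b,v,w\in E_\pm$. By Lemma~\ref{all:lem} we have $\Omega_ab=\frac12(\Xi+\Psi)(a,b)$, with $\Xi$ symmetric and $\Psi$ skew. The equation $\partial\Omega=\Phi$ reads $\Psi(a,b)+\Omega^*(a,b)=\Phi(a,b)$. Hence
\[
-\mathfrak S\,\Omega(\Omega_vw,b,a)-\ip{\Omega^*(v,w),\Omega^*(b,a)}=(\Phi^{(2)}-\Psi^{(2)})(a,b,v,w)
\]
and
\begin{align*}
-\mathfrak S\ip{\Omega_wb,\Omega_va}={}&\tfrac12\Xi^{(2)}(a,w,b,v)-\tfrac12\Xi^{(2)}(a,v,b,w)\\
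&+\tfrac12\Psi^{(2)}(a,w,b,v)+\tfrac12\Psi^{(2)}(a,v,w,b).
\end{align*}
The last line differs from $-\frac12\Psi^{(2)}(a,b,v,w)$ by a four-form. The expression $\mathfrak S[\nabla_v\Phi](w,b,a)$ is also a four-form. On the other hand, $\mathfrak b$ fixes the $\Xi$-terms because $\Xi$ is symmetric, and it fixes $\mathfrak S[\nabla_vS](w,b,a)$ because $\partial S=0$. Applying $\mathfrak b$ to \eqref{master:eq} therefore gives \eqref{pure:eq}.

\emph{Mixed type.} Since $\Omega_u$ preserves $E_\pm$, equation \eqref{master:eq} reduces to
\begin{align*}
2\Rm^D(a,\bar b,v,w)={}&R(v,w,a,\bar b)-[\nabla_a\Omega](\bar b,v,w)+\Omega(\Omega_a\bar b,v,w)\\
&+[\nabla_{\bar b}\Omega](a,v,w)-\Omega(\Omega_{\bar b}a,v,w)\\
&-\Omega(a,\Omega_{\bar b}v,w)-\Omega(a,v,\Omega_{\bar b}w).
\end{align*}
Inserting Lemma~\ref{all:lem} gives \eqref{mixed:eq}.
\end{proof}

\begin{remark}\label{exact:rem}
Let $E$ be exact. Then $\Phi=\frac12H$, $\Phi^{(2)}=0$ and $\ip{\Phi(\cdot,\cdot)_\pm,\Phi(\cdot,\cdot)}=\pm\frac14H^{(2)}$, where $H^{(2)}$ is formed with $g$. The cross term in $\Psi^{(2)}$ is a multiple of the four-form $e_\pm\wedge H$. With $e_a=\ip{e,a}$, formula \eqref{pure:eq} becomes
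\begin{equation}\label{exact:eq}
\begin{split}
2\Rm^D(a,b,v,w)={}&\pm\big(2\mathrm{Rm}-\tfrac16\mathfrak bH^{(2)}\big)(a,b,v,w)+\tfrac1{d-1}\mathfrak S[\nabla_v\chi^{e_\pm}](w,b,a)\\
&+\tfrac1{(d-1)^2}\big\{2\ip{e_\pm,e_\pm}(\ip{a,w}\ip{b,v}-\ip{a,v}\ip{b,w})\\
&\qquad\qquad+\ip{e_ba-e_ab,\,e_wv-e_vw}\big\}.
\end{split}
\end{equation}
Only the symmetric part of $\nabla e_\pm$ enters, so $\nabla$ may be replaced here by the connection $D^0$ of \cite{CMMS}. This is the pure-type formula of \cite[Theorem 1.1]{CMMS}. Its mixed-type formula is \eqref{mixed:eq}, since $\nabla_{\bar b}+\Phi_{\bar b}=D^0_{\bar b}$ on $E_\pm$.
\end{remark}

Let $\overline{\mathcal Rc}(a,b)=\tr_E\Rm^D(\cdot,a,\cdot,b)$ be the full generalised Ricci tensor. Below, norms are full tensor contractions with $g$ and $\G$, and signs on $\gamma$ and $\Phi$ indicate the bundles to which the three arguments are restricted.

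\begin{corollary}\label{scal:cor}
For a semi-Riemannian pair on any Courant algebroid,
\begin{align*}
\tr_\G\overline{\mathcal Rc}|_{E_\pm\times E_\pm}={}&\mathrm{Sc}-\tfrac1{12}|H|^2-\tfrac12|F|^2-\tfrac12|P|^2\\
&+\tfrac16|\gamma_{\pm\pm\pm}|^2-\tfrac12|\gamma_{\pm\pm\mp}|^2\pm2\,\dv^g(\pi e_\pm)-|e_\pm|^2 .
\end{align*}
\end{corollary}
\begin{proof}
We treat $E_+$; the other case is the same up to signs. The double trace of \eqref{pure:eq} does not see $\mathfrak b$. We have $|\Psi|^2=\frac49|\Phi_{+++}|^2+|S|^2$ and $|\Xi|^2=3|S|^2$, and the trace of $\Xi$ over its two arguments is $2e_+$. So the terms $|S|^2$ cancel and we obtain
\[
\mathrm{Sc}+\tfrac16|\Phi_{+++}|^2-\tfrac12|\Phi_{++-}|^2+2\,\dv^g(\pi e_+)-|e_+|^2.
\]
Writing $F_\pm$ for the $\g_\pm$-components of $F$, Proposition~\ref{data:prop} gives
\begin{align*}
|\Phi_{+++}|^2&=\tfrac14|H|^2+3|F_+|^2+|\gamma_{+++}|^2,\\
|\Phi_{++-}|^2&=\tfrac14|H|^2+2|F_+|^2+|F_-|^2+|P|^2+|\gamma_{++-}|^2.\qedhere
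\end{align*}
\end{proof}

\section{Curvature near singular points of the anchor}\label{sing:sec}
\begin{theorem}\label{bounded:thm}
Let $\G$ be Riemannian. In any smooth local frame, the coefficients of $D=D^{\G,\dv}$, of $\Rm^D$ and of all its covariant derivatives are locally bounded on $M$.
\end{theorem}
\begin{proof}
Use a $\G$-orthonormal frame adapted to $E_\pm$ over an open set $U$. Let $\Pi$ be the $\G$-orthogonal projection onto $K$. Its entries are bounded by $1$ and smooth along leaves. Let $\mathcal A$ be the algebra generated by these entries and $C^\infty(U)$. It consists of locally bounded functions. Since $\sigma a=-2(\Pi a)_\mp$ for $a\in E_\pm$, equation \eqref{frame:eq} shows that the coefficients of $D$ lie in $\mathcal A$. It therefore suffices to show that $\mathcal A$ is closed under $\pi(u)$ for every constant section $u$.

On a leaf, $[u,\cdot]$ preserves $\Gamma(\ker\pi)$ and hence also $\Gamma(K)$. In the frame, $[u,\cdot]=\pi(u)+C_u$. With $\dot\Pi=\pi(u)\Pi$ we obtain $(1-\Pi)(\dot\Pi+C_u)\Pi=0$. The matrix $\dot\Pi$ is symmetric, and $\dot\Pi=\Pi\dot\Pi+\dot\Pi\Pi$. Therefore
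\[
\dot\Pi=-(1-\Pi)C_u\Pi-\Pi C_u^{\mathsf T}(1-\Pi),
\]
which has entries in $\mathcal A$.
\end{proof}

To show that continuity fails we need two facts. The first is the following lemma.

\begin{lemma}\label{weyl:lem}
Every $O(V)$-equivariant linear map from $V$ or $\Lambda^3V$ to $\Sigma_0(V)$ is zero. The stabiliser of a non-null vector $n$ fixes no nonzero element of $\Sigma_0(V)$.
\end{lemma}
\begin{proof}
By Weyl's theorem on orthogonal invariants \cite{Weyl}, such maps and tensors are built from the scalar product, and from $n$ in the last case. Those with values in $V\otimes\Lambda^2V$ are thus multiples of $x\mapsto\chi^x$, of the inclusion of $\Lambda^3V$, and of $\chi^n$, respectively.
\end{proof}

The second is the construction of \emph{action Courant algebroids} \cite{LM}. Suppose that $C\in\Lambda^3V$ defines a Lie bracket on $V$ by $\ip{[u,v],w}=C(u,v,w)$. Let $\pi:V\to\Gamma(TM)$ be a homomorphism with coisotropic stabilisers. Then $M\times V$ is a Courant algebroid, with bracket \eqref{bracket:eq} for the trivial connection and $\Phi=C$.

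\begin{theorem}\label{disc:thm}
There is a Riemannian triple $(E,\G,\dv)$ over $\R^3$, exact off a line $\ell$, with the following property. Over $\R^3\setminus\ell$, the only LC connection with divergence $\dv$ which is invariant under local automorphisms is $D^{\G,\dv}$. Neither this connection nor its Riemann tensor extends continuously to $\ell$.
\end{theorem}
\begin{proof}
The linear vector fields $\alpha\zeta+\beta\bar\zeta$ on $\mathbb C\ni\zeta$ form the Lie algebra $\mathfrak{gl}_2(\R)$, with the invariant quadratic form $\det=|\alpha|^2-|\beta|^2$. The stabiliser of $\zeta\neq0$ is a plane of singular matrices, hence Lagrangian, and the stabiliser of $0$ is everything. We obtain an action Courant algebroid over $\mathbb C$, with $E_+=\{\beta=0\}$ and $E_-=\{\alpha=0\}$. Let $E$ be its product with $T\R\oplus T^*\R$, carrying the standard metric, and let $\dv$ be the divergence of Lebesgue measure on $\mathbb C\times\R$.

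Off $\ell=\{\zeta=0\}$ the algebroid is exact, with
\[
g=|\zeta|^{-2}|\mathrm d\zeta|^2+\mathrm dy^2,\qquad H=0,\qquad\ip{e,\cdot}=-2\,\mathrm d\log|\zeta|\circ\pi .
\]
The metric is flat and $e$ is parallel. The local isometries fixing a given point and $\log|\zeta|$ form a group $O(2)$, and they lift to automorphisms. By Lemmas~\ref{all:lem} and \ref{weyl:lem}, an invariant connection equals $D^{\G,\dv}$.

Let $f_1=\bar\zeta$, $f_2=i\bar\zeta$ and $f_3=(\partial_y)_-$; this is a constant frame of $E_-$. The canonical swap sends $\beta\bar\zeta$ to the element of $E_+$ with $\alpha=\beta\bar\zeta/\zeta$. Moreover, $[\alpha\zeta,\beta\bar\zeta]=-2i\,\mathrm{Im}(\alpha)\beta\bar\zeta$. Hence
\[
C^\sigma_-=\lambda_\zeta\otimes(f_1\wedge f_2),\qquad\lambda_\zeta(\beta\bar\zeta)=2\,\mathrm{Im}(\beta\bar\zeta/\zeta),\qquad\lambda_\zeta(f_3)=0 .
\]
This tensor is nonzero and lies in $\ker\partial$. It is not of the form $\chi^x$: indeed, $\chi^x(f_3,\cdot,\cdot)=0$ forces $x\in\R f_3$, and then $\chi^x(\cdot,f_1,f_2)=0$. So $(C^\sigma_-)_\circ\neq0$. It is constant along rays and changes sign under $\zeta\mapsto i\zeta$. By \eqref{frame:eq}, $\omega_-$ has no limit at $\ell$. Finally, \eqref{exact:eq} gives
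\[
\Rm^D(f_3,f_1,f_3,f_2)=-\tfrac18\ip{e,f_1}\ip{e,f_2}=\tfrac14\mathrm{Im}(\bar\zeta^2/\zeta^2),
\]
which has no limit either.
\end{proof}

\section{The range of the construction}\label{range:sec}
In this section we prove Theorem~\ref{range:thm}, so $\max(r_+,r_-)\ge3$. We represent a type by $V=V_+\oplus V_-$ and an isotropic subspace $K$. We put $\g_\pm=V_\pm\cap K^\perp$ and let $\pi:V\to V/K^\perp$ be the projection. A vector $z\in K$ lies in the radical of $\G|_K$ if and only if $z_\pm\in\g_\pm$. Taking orthogonal complements shows that
\begin{equation}\label{onto:eq}
K\cap V_\pm=0\iff\pi(V_\mp)=\pi(V).
\end{equation}
We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by $(u\wedge v)w=\ip{u,w}v-\ip{v,w}u$.

\begin{proposition}\label{exc:prop}
Every exceptional type has a distinguished swap on each $V_\pm$ of dimension at least three. It depends smoothly on $K$.
\end{proposition}
\begin{proof}
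(I) By \eqref{onto:eq} the projections $K_\pm$ are hyperplanes in $V_\pm$. They equal $z_\pm^\perp$, where $z\neq0$ lies in the radical. We claim that there is a unique anti-isometry $\sigma:V_+\to V_-$ with $\sigma k_+=-k_-$ for all $k\in K$. Fix $a\in V_+\setminus K_+$. The conditions on $a'=\sigma a$ are
\[
a-a'\in K^\perp,\qquad\ip{a',a'}=-\ip{a,a}.
\]
The first defines an affine line in $V_-$ with null direction $z_-$. On this line $\ip{a',a'}$ is an affine function with slope $2\ip{a,z_+}\neq0$. This proves the claim, and $(\sigma,\sigma^{-1})$ is a swap.

(II) Say $r_-=2$ and $K\cap V_+=0$. Then $K$ embeds in $V_-$ as a degenerate subspace. So $K=\R z$, with $z_-\neq0$ null. Let $y\in V_-$ be the null vector with $\ip{y,z}=1$. Then $\sigma a=\ip{z,a}y$ is a swap on $V_+$, and it does not depend on the scaling of $z$.

Both constructions are visibly smooth in $K$.
\end{proof}

For the converse we use action Courant algebroids with decomposable $C$. Such a form always defines a Lie bracket. Indeed, $\mathrm{ad}_w$ is trace-free and has its image in the three-dimensional space defined by $C$, so $\mathrm{ad}_w\cdot C=0$.

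\begin{lemma}\label{obs:lem}
Suppose that there are $z\in K$, $y\in V$, a decomposable or zero $C\in\Lambda^3K^\perp$, $A\in\Lambda^2\g_-$ and $B\in\Lambda^2V_+\oplus\Lambda^2V_-$ such that
\[
B-z\wedge y\in\Lambda^2K^\perp,\qquad Bz=0,\qquad B\cdot C=0,\qquad A\cdot C=z\wedge B,
\]
and such that $z_+\neq0$ and $B|_{V_+}\neq0$. Then the type admits no natural connection.
\end{lemma}
\begin{proof}
Since $[V,V]\subset K^\perp$, the Lie algebra $(V,C)$ acts on $M=V/K^\perp$ by translations. The algebroid $E=M\times V$ has the given type at every point. Let $\dv$ vanish on constant sections, and let $x=\ip{z,\cdot}$, a linear function on $M$. Consider the operator
\[
\mathcal D=X+A+xB,\qquad X=-\tfrac12x^2\pi(y),
\]
on $\Gamma(E)$. It preserves the scalar product and $E_\pm$. Compatibility with the remaining structure can be checked on constant sections $u,v,w$. For the anchor and the divergence we have
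\[
[X,\pi u]=x\ip{z,u}\pi y=\pi(\mathcal Du),\qquad\dv(\mathcal Du)=\ip{z,Bu}=0.
\]
For the bracket, \eqref{bracket:eq} gives
\[
\ip{\mathcal D[u,v]-[\mathcal Du,v]-[u,\mathcal Dv],w}=\big((A+xB)\cdot C-z\wedge B\big)(u,v,w)=0 .
\]
So the local flow of $\mathcal D$ consists of automorphisms of the triple. A natural connection must therefore satisfy
\[
\mathcal D(D_ab)=D_{\mathcal Da}b+D_a(\mathcal Db).
\]
Now $\mathcal Ds$ vanishes at the origin for every $s\in\Gamma(E_+)$. For constant $a,b\in V_+$ we obtain $0=D_a(xBb)|_0=\ip{z,a}Bb$, a contradiction.
\end{proof}

\begin{proposition}\label{bad:prop}
A type which is neither semi-Riemannian nor exceptional admits no natural connection.
\end{proposition}
\begin{proof}
The roles of $V_+$ and $V_-$ are symmetric. We apply Lemma~\ref{obs:lem} in three cases, with the following data.
\[
\begin{array}{ccccc}
\toprule
\text{Case}&C&A&B&y\\
\midrule
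1&0&0&z\wedge u&u\\
2&v'\wedge z_+\wedge u&v\wedge z_-&z_+\wedge u&0\\
3&v'\wedge z\wedge k&v\wedge z_-&z_+\wedge k_+-z_-\wedge k_-&k_+\\
\bottomrule
\end{array}
\]

\emph{Case 1: $r_+\ge3$ and $K\cap V_+\neq0$.} Take $0\neq z\in K\cap V_+$ and $u\in(V_+\cap z^\perp)\setminus\R z$. The hypotheses of the lemma are immediate.

Suppose that Case 1 occurs for neither sign. If one rank were $2$, the type would be exceptional of kind (II), by \eqref{onto:eq}. So $r_\pm\ge3$ and $K\cap V_\pm=0$. Let $z\neq0$ lie in the radical. Then $0\neq z_\pm\in\g_\pm$ and $\dim\g_\pm=r_\pm-d$. As (I) fails, we may assume $\dim\g_-\ge2$.

\emph{Case 2: $d=1$.} Here $\g_\pm=z_\pm^\perp\subset V_\pm$. Take $u\in\g_+\setminus\R z_+$ and a non-null $v\in\g_-$, and put $v'=v/\ip{v,v}$. Then $C=v'\wedge B$ and $Bz=Bv'=0$, so $B\cdot C=0$. Since $Av'=z_-$, we have $A\cdot C=z_-\wedge B=z\wedge B$.

\emph{Case 3: $d\ge2$.} Take $k\in K\setminus\R z$ and $v\in\g_-\setminus\R z_-$. Since $K\cap V_-=0$, we have $z_+\wedge k_+\neq0$, and $v,z_-$ are independent modulo $K$. So there is $v'\in K^\perp$ with $\ip{v',v}=1$ and $\ip{v',z_-}=0$. We can write
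\[
B=z\wedge k_+-z_-\wedge k .
\]
This gives the first hypothesis. It also shows that $Bw=-\ip{k_+,w}z$ for $w\in\{z,k,v'\}$. Hence $Bz=0$ and $B\cdot C=0$. Finally, $AK=0$ and $Av'=z_-$, so $A\cdot C=z_-\wedge z\wedge k=z\wedge B$.
\end{proof}

\begin{proposition}\label{wall:prop}
If $\mathcal T_d$ contains both a semi-Riemannian and an exceptional type, then $\mathcal T$ admits no natural connection.
\end{proposition}
\begin{proof}
We construct a smooth family of transitive triples over $\R^d$, depending on $t\in\R$. It has the exceptional type for $t=0$ and the semi-Riemannian type for $t\neq0$. The family forms a regular Courant algebroid over $\R\times\R^d$, with anchor tangent to $\R^d$. It will have two properties.
\begin{enumerate}
\item[(a)] For $t\neq0$ there is a local automorphism fixing $(t,0)$ and acting as $-1$ on $E_+$ at that point.
\item[(b)] The coefficients $\omega_+(t,0)$ of $D^{\G,\dv}$ have no limit as $t\to0$.
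\end{enumerate}
For $t\neq0$, a natural connection differs from $D^{\G,\dv}$ by an invariant three-tensor. By (a), its restriction to $E_+$ vanishes at $(t,0)$. Then (b) contradicts smoothness.

In both examples, for $t\ne0$, the metric $g$ is locally symmetric, $\nabla$ is flat on $\g$, and $H$, $P$ and $e$ vanish. Moreover, $F$ is parallel with values in $\g_-$, and $\gamma$ is a parallel section of $\g_-\wedge\Lambda^2\g_+$. Lift the geodesic symmetry at $0$ to $K_\pm$ by its differential, and to $\g_\pm$ as $\mp1$ in a parallel frame. By \eqref{bracket:eq} and Proposition~\ref{data:prop} this is an automorphism. It depends smoothly on $t$, which gives (a). We also note that, by Witt's theorem, a semi-Riemannian type is determined by the signature of $K_+$.

\emph{Kind (I).} Here $d\ge2$. Using $-\sigma$, identify $V_\pm$ with one space $W$, whose scalar product is negated on $V_-$. For $w\in W$ write $w_\pm$ for the two copies and $\tilde w=w_++w_-$. Then $K=\{\tilde w:w\perp z\}$ for a null vector $z\in W$. Choose a null vector $y\in W$ with $\ip{z,y}=1$, and an orthogonal basis $w_1,\dots,w_{d-1}$ of $\{z,y\}^\perp$. For $s\in\R$ put $k=\tilde z+s\tilde y$ and
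\[
C=y_-\wedge k\wedge\tilde w_1,\qquad\pi(u)=\ip{k,u}\exp(x_1)\partial_0+\sum_{i\ge1}\ip{\tilde w_i,u}\partial_i .
\]
Since $\iota_kC=\tilde w_1\wedge k$ and $\iota_{\tilde w_i}C=0$, the map $\pi$ is a homomorphism. Its stabilisers are coisotropic. The two possible semi-Riemannian types occur for $s>0$ and $s<0$, and we take $s=\pm t^2$ accordingly. Let $\dv$ be the divergence of the density $\exp(-x_1)|\mathrm dx_0\cdots\mathrm dx_{d-1}|$.

For $s\neq0$, the metric $g$ is constant and diagonal in the frame $\exp(x_1)\partial_0,\partial_1,\dots,\partial_{d-1}$. So it is the product of a surface of constant curvature and a flat factor, and $e=0$. The lines $\g_\pm$ are spanned by $n_\pm=(z-sy)_\pm$. The form $C$ is annihilated by $n_+$ and by the lifts of $\partial_i$ for $i\ge2$. Hence $H$, $P$ and $\gamma$ vanish, the sections $n_\pm$ are parallel, and $F$ is a constant multiple of the area form of the surface times $n_-$. Finally,
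\[
2s\,C^\sigma_+=k_+\otimes(k_+\wedge w_{1+})\longrightarrow z_+\otimes(z_+\wedge w_{1+})\qquad(s\to0).
\]
The limit is a nonzero element of $\Sigma_0(V_+)$. So (b) follows from \eqref{frame:eq}.

\emph{Kind (II).} Say $r_-=2$, and let $K=\R z$ and $y\in V_-$ be as in Proposition~\ref{exc:prop}. The semi-Riemannian type is determined by the sign $\varepsilon$ of the scalar product on the line $K_+$. We choose a smooth curve $k_+(t)$ with $k_+(0)=z_+$ in a nondegenerate three-dimensional subspace $U\subset V_+$, as follows.
\begin{itemize}
\item If $z_+\neq0$, take $k_+=z_++\varepsilon t^2z'$, with $z'$ null and $\ip{z_+,z'}=1$.
\item If $z_+=0$, take $k_+=\exp(-1/t^2)u_1$ for $t>0$ and $k_+=\exp(-1/t^2)u_2$ for $t<0$. Here $u_1,u_2\in U$ are independent and $\varepsilon\ip{u_i,u_i}>0$.
\end{itemize}
Let $0\neq\nu\in\Lambda^3U$ and put
\[
q=\ip{k_+,k_+},\qquad k=k_++z_--\tfrac q2y,\qquad\phi=\iota_{k_+}\nu,\qquad C=\nu-y\wedge\phi .
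\]
Then $k$ is null and $\iota_kC=0$. The form $C$ is decomposable, being a three-vector in a four-dimensional space. Take $\pi(u)=\ip{k,u}\partial_x$, and let $\dv$ vanish on constant sections.

For $t\neq0$ we have $\nu=q^{-1}k_+\wedge\phi$. Hence $C=(q^{-1}k+n)\wedge\phi$, where $n=-q^{-1}k_--y\in\g_-$ and $\phi\in\Lambda^2\g_+$. So $H$, $F$, $P$ and $e$ vanish, and $\gamma=n\wedge\phi$, which is parallel because $\nabla=\nabla^\g$. From $\sigma a=-q^{-1}\ip{k_+,a}k_-$ and \eqref{frame:eq} we obtain
\[
\omega_+=C^\sigma_+=q^{-1}k_+\otimes\iota_{k_+}\nu .
\]
If $z_+\neq0$, this is unbounded as $t\to0$. If $z_+=0$, it takes two different constant values for $t>0$ and $t<0$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range:thm}]
The condition is necessary by Propositions~\ref{bad:prop} and \ref{wall:prop}. Conversely, suppose that it holds. At each point use the canonical swap or the swap of Proposition~\ref{exc:prop}. No swap is needed on a summand of rank two, where $\Sigma_0=0$. On each leaf and each component of $M_{\mathrm{reg}}$ the rank $d$ is constant. So only one of these constructions occurs there, and the swap is smooth. Formula \eqref{frame:eq} then defines a natural connection, as in Theorem~\ref{can:thm}.
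\end{proof}

\section{Uniqueness and comparison with the physics literature}\label{phys:sec}
\paragraph{Uniqueness in the exact case.}
We now consider natural connections defined only on exact semi-Riemannian triples of a fixed dimension and signature. Such a triple is described by $\mathbf u=(g,H,\alpha_+,\alpha_-)$, where $H$ is closed and $\alpha_\pm(X)=\ip{e,X_\pm}$. We say that $D$ \emph{depends smoothly on parameters} if it takes smooth finite-dimensional families of data to smooth families of connections. We call it \emph{scale invariant} if it is unchanged when $\ip{\cdot,\cdot}$ is multiplied by a constant $\lambda>0$. This operation replaces $(g,H,\alpha_\pm)$ by $(\lambda g,\lambda H,\alpha_\pm)$. The canonical connection has both properties. The next proof adapts the scaling argument used for natural tensors in Riemannian geometry \cite{Ep}.

\begin{theorem}\label{unique:thm}
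On exact semi-Riemannian triples, $D^{\G,\dv}$ is the only natural connection which depends smoothly on parameters and is scale invariant.
\end{theorem}
\begin{proof}
Let $D$ be natural and depend smoothly on parameters. Using $\pi$, we regard $\Delta[\mathbf u]=D-D^{\G,\dv}$ as a pair of $(1,2)$-tensors on $M$. They take values in $\Sigma_0$ by Lemma~\ref{all:lem}. In normal coordinates at a given point put $m_s(x)=sx$ and
\[
\mathbf u_s=(s^{-2}m_s^*g,\ s^{-2}m_s^*H,\ m_s^*\alpha_\pm)=\mathbf u_0+s\mathbf v+s^2\mathbf w_s .
\]
Here $\mathbf u_0=(g(0),0,0,0)$ and $\mathbf v=(0,H(0),\alpha_\pm(0))$ have constant coefficients. The remainder $\mathbf w_s$ is smooth in $(s,x)$, and its three-form component is closed.

The function $f(s_1,s_2,s)=\Delta[\mathbf u_0+s_1\mathbf v+s_2\mathbf w_s](0)$ is smooth near zero. We have $f(0,0,s)=0$, since $x\mapsto-x$ is an automorphism of $\mathbf u_0$. The derivative $\partial_1f(0)$ is the value on $\mathbf v$ of the differential at zero of the map $\mathbf v'\mapsto\Delta[\mathbf u_0+\mathbf v'](0)$, defined on constant forms $(H,\alpha_\pm)$. This differential is linear and $O(g(0))$-equivariant, so it vanishes by Lemma~\ref{weyl:lem}. Hence
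\begin{equation}\label{order:eq}
\Delta[\mathbf u_s](0)=f(s,s^2,s)=O(s^2).
\end{equation}
If $D$ is also scale invariant, the left-hand side equals $s\Delta[\mathbf u](0)$. So $\Delta[\mathbf u](0)=0$.
\end{proof}

For $d\ge3$ scale invariance is needed, since one can add the Cotton tensor of $g$ to $S_\pm$. Outside the exact case one can multiply $\kappa_\pm$ by a constant, so the normalisation $(\Theta_\pm)_\circ=0$ is then part of the definition. Theorem~\ref{curv:thm} covers these variants as well.

\paragraph{T-duality.}
Let $M$ be a principal bundle for a torus $T$, and let $E$ be an equivariant exact Courant algebroid with an invariant Riemannian pair $(\G,\dv)$. T-duality is an isomorphism $E/T\to\hat E/\hat T$ of transitive Courant algebroids \cite{CG}, and the dual pair is obtained by transport \cite{GF19}. On $E/T$ both $\g_+$ and $\g_-$ have rank $\dim T$. So this algebroid is not exact and its metric is not admissible, but Theorem~\ref{main:thm} applies. LC connections on $E/T$ are the same as invariant LC connections on $E$, and naturality gives the following.

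\begin{corollary}
The canonical connection of $E/T$ defines an LC connection on $E$ with divergence $\dv$. It depends only on $(\G,\dv)$ and the torus action. This connection and its Riemann tensor are preserved by T-duality along $T$.
\end{corollary}

The dependence on the torus action cannot be removed. Hohm and Zwiebach \cite{HZ1} showed that no duality invariant four-derivative scalar reduces to the square of the Riemann tensor. The following statement about connections puts no bound on the number of derivatives.

\begin{corollary}
Let $D$ be a natural connection on exact Riemannian triples of dimension $d\ge3$ which depends smoothly on parameters. Then there is a T-dual pair for which $\Rm^D$ is not preserved.
\end{corollary}
\begin{proof}
For $\varepsilon=\pm1$ take $H=0$ and
\[
g=\mathrm dx^2+\exp(2\varepsilon sx)\,\mathrm d\theta^2+|\mathrm dy|^2,
\]
with the divergence of the density $\exp(sx)|\mathrm dx\,\mathrm d\theta\,\mathrm dy|$. These two triples are T-dual along $\theta$. Up to signs, the duality matches the lifts to $E_\pm$ of the frames $\partial_x$, $Y=\exp(-\varepsilon sx)\partial_\theta$, $\partial_{y_i}$. We have $e=0$ for $\varepsilon=1$, and $\ip{e,\cdot}=-2s\,\mathrm dx\circ\pi$ for $\varepsilon=-1$. Put $a=(\partial_{y_1})_+$. By \eqref{mixed:eq}, the component $\Rm(a,Y_-,a,Y_+)$ of the canonical connection is $0$ for $\varepsilon=1$ and $s^2/(d-1)$ for $\varepsilon=-1$.

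By local homogeneity, the coefficients of $D$ and of $D^{\G,\dv}$ in these frames are constant. Those of $D^{\G,\dv}$ are $O(s)$. Each family consists of rescalings of its member with $s=1$, so the coefficients of the difference are $O(s^2)$ by \eqref{order:eq}. By \eqref{master:eq}, the curvature is quadratic in the coefficients. Thus the Riemann tensors of the two connections differ by $O(s^3)$, and the mismatch persists for $D$ when $s\neq0$ is small.
\end{proof}

\end{document}
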